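\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\title[Exotic arc algebras]{Exotic Springer fibers and arc algebras for arbitrary bipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

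\begin{document}

\begin{abstract}
We attach an arc algebra to every exotic Springer fiber and determine it. It is the Ext algebra of a collection of coherent complexes supported on the fiber, as many as there are irreducible components. We identify it with the quotient of the algebra of Soergel modules that belongs to an induced Kazhdan--Lusztig cell module of the symmetric group. The complexes categorify the irreducible representation of the type C Weyl group attached to the fiber, and their cycles form a basis of its top homology. For one-row bipartitions they are the half-densities on the components, and the algebra is the extended Khovanov arc algebra, which governs perverse sheaves on a Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Kato's exotic nilpotent cone~\cite{Kat09} consists of the pairs $(v,x)$, where $v$ is a vector in a symplectic space $V$ of dimension $2m$ and $x$ is a nilpotent self-adjoint operator on $V$. Its $\mathrm{Sp}(V)$-orbits are labeled by the bipartitions $(\lambda,\mu)$ of $m$, see~\cite{AH08}. The fiber $\Fl^{(\lambda,\mu)}$ of Kato's resolution over such an orbit is called an exotic Springer fiber. Its irreducible components are counted by standard bitableaux~\cite{NRS18}, and its top homology carries an irreducible representation of the Weyl group of type $C_m$.

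For two-row Springer fibers of type A there is a further layer of structure. The components give rise to Khovanov's arc algebra~\cite{Kho02} and to its quasi-hereditary cover~\cite{Str09}, \cite{BS11a}, \cite{ChK14}, which describes a block of parabolic category $\OO$. Stroppel and Webster~\cite{SW12} obtained these algebras by convolution. They also compared the arc algebra, as a vector space, with the Ext algebra of the half-densities on the components, which are the sheaves used by Cautis and Kamnitzer~\cite{CK08}. An annular version appears in~\cite{AN16} and a symplectic one in~\cite{MaS22}.

Saunders and Wilbert~\cite{SaW22} described the exotic Springer fibers of one-row bipartitions by cup diagrams, with the aim of finding exotic arc algebras. They raised the problems of relating such algebras to categories of representations and of using them to categorify induced modules in type C. They expected difficulties because Kato's resolution is not symplectic. The same search motivated~\cite{LVW24}. In this article we construct exotic arc algebras from coherent sheaves and identify them, for all bipartitions.

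We first describe the algebraic side. Let $W_I=S_{|\lambda|}\times S_{|\mu|}\subseteq S_m$. Let $W_J\subseteq W_I$ be the Young subgroup whose blocks have as sizes the column lengths of $\lambda$ in increasing order, followed by those of $\mu$ in increasing order, and let $w_J$ be its longest element. Write $w\in S_m$ as $w=\sigma u$, where $u\in W_I$ and $\sigma$ is shortest in $\sigma W_I$. We call $w$ \emph{standard} if $u$ lies in the left cell of $w_J$ in $W_I$. There are as many standard permutations as standard bitableaux of shape $(\lambda,\mu)$. Let $D_w$ be the Soergel module of $w$, that is, the intersection cohomology of a Schubert variety viewed as a module over $R=\C[t_1,\ldots,t_m]$. We set
\[
A^{(\lambda,\mu)}=\Big(\bigoplus_{w,w'}\Hom_R(D_w,D_{w'})\Big)\Big/\big\langle \mathrm{id}_{D_w}\mid w\text{ is not standard}\big\rangle,
\]
where $w,w'$ run over the longest representatives of the cosets in $S_m/W_J$. Algebras of this kind describe subquotients of category $\OO$ and categorify induced cell modules, see Mazorchuk and Stroppel~\cite{MS08}.

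On the geometric side, let $Z$ be the exotic Slodowy variety, i.e., the preimage of a transverse slice to the orbit under Kato's resolution. It is smooth and contains $\Fl^{(\lambda,\mu)}$ as a subvariety of half its dimension. Soergel bimodules for $S_m$ act on $D^b(\mathrm{Coh}\,Z)$ by a theorem of Bezrukavnikov~\cite{Bez16}. Our main result is the following (see Theorem~\ref{thm:main}).

\begin{introthm}\label{A}
For every bipartition $(\lambda,\mu)$ there are objects $P_w\in D^b(\mathrm{Coh}\,Z)$, supported on $\Fl^{(\lambda,\mu)}$ and indexed by the standard permutations, and an isomorphism of graded algebras
\[
\bigoplus_{w,w'}\Ext^*_Z(P_w,P_{w'})\cong A^{(\lambda,\mu)}.
\]
It comes from an equivalence of module categories over Soergel bimodules.
\end{introthm}

The remaining simple reflection of type C comes from a blow-down of $Z$. This gives a categorical form of the exotic Springer correspondence (see Subsection~\ref{sub:weyl}).

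\begin{introthm}\label{B}
The triangulated category $\mathcal T$ generated by the $P_w$ has exact endofunctors which turn $K_0(\mathcal T)\otimes\C$ into the irreducible representation $V_{(\lambda,\mu)}$ of the Weyl group of type $C_m$. The cycles of the $P_w$ form a basis of the top homology of $\Fl^{(\lambda,\mu)}$ with complex coefficients.
\end{introthm}

In general the $P_w$ are complexes, and their supports can be reducible. For one-row bipartitions they match the components $K_\ba$ of~\cite{SaW22} exactly (see Section~\ref{sec:onerow}).

\begin{introthm}\label{C}
For the bipartition $((k),(m-k))$ the objects $P_w$ are the line bundles $\omega_{K_\ba}^{1/2}$ on the irreducible components. Their Ext algebra is the extended Khovanov arc algebra for the weights with $k$ symbols $\land$ and $m-k$ symbols $\lor$. Its finite-dimensional modules therefore form the principal block of parabolic category $\OO$ for $\mathfrak{gl}_k\oplus\mathfrak{gl}_{m-k}\subseteq\mathfrak{gl}_m$.
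\end{introthm}

Thus the irreducible components of an exotic fiber already produce the quasi-hereditary cover, for which~\cite{SW12} needs the closures of all attracting cells in type A. If $k=m-1$, the fiber is a chain of $(-2)$-curves followed by a $(-1)$-curve in a surface. Chains of negative curves were related to quasi-hereditary algebras by Hille and Ploog~\cite{HP19}. Our algebra is not built on the vector space $\bigoplus H^*(K_\ba\cap K_\bb)$ proposed in~\cite{SaW22}, see Example~\ref{ex:two}. We do not treat the annular tangle invariants envisaged there, nor formality of the Ext algebras.

The proof constructs a single object $P$ by adding the columns of $\lambda$ and $\mu$ one at a time. This adapts the column removal of Kraft and Procesi~\cite{KP81}. The blow-down splits the derived category of $Z$ into two semiorthogonal parts, which we call $\land$ and $\lor$. The key step (Proposition~\ref{prop:cross}) says that a strand keeps its type $\land$ or $\lor$ when it is braided across a column. The resulting vanishing of Ext groups lets us compute all morphisms by adjunction, as in the theory of Soergel modules and of cell $2$-representations~\cite{Soe90}, \cite{MM16}.

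\section{Exotic Slodowy varieties}

In this section we fix notation and recall the two structures on the derived category that we use. We work over $\C$, and all functors between derived categories are derived.

\subsection{Exotic Springer fibers and slices}

Let $(V,\omega)$ be symplectic of dimension $2m$. Let $\mathbb V$ be the space of pairs $(v,x)$ with $v\in V$ and $x$ self-adjoint. The form $\omega(x\,\cdot,\cdot)$ is alternating, so $x$ has even rank. A pair lies in the orbit labeled $(\lambda,\mu)$ if $V$ has a symplectic Jordan basis $e_{ij},f_{ij}$, $1\leq j\leq\lambda_i+\mu_i$, in which $x$ lowers $j$ by one and $v=\sum_i e_{i,\lambda_i}$. Put
\[
d=2\sum_i(i-1)(\lambda_i+\mu_i)+|\mu|.
\]
The orbit has codimension $m+2d$ in $\mathbb V$, and $\Fl^{(\lambda,\mu)}$ has pure dimension $d$, see~\cite{AH08}, \cite{NRS18}.

\begin{defi}
A \emph{slice} for $(\lambda,\mu)$ is a smooth affine variety $S$ with a map $(v,x)\colon S\to\mathbb V$ such that $\mathrm{Sp}(V)\times S\to\mathbb V$ is smooth and the preimage of the orbit is a single point $0$. The \emph{exotic Slodowy variety} $Z$ parametrizes a point of $S$ together with an isotropic flag $F_1\subset\dots\subset F_m$ such that $xF_i\subseteq F_{i-1}$ and $v\in F_m$. We write $\D=D^b(\mathrm{Coh}\,Z)$ and $L_i=F_i/F_{i-1}$.
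\end{defi}

We shrink $S$ around $0$ whenever convenient. The fiber of $Z$ over $0$ is $\Fl^{(\lambda,\mu)}$. Objects supported on it have finite-dimensional Ext groups and satisfy the Krull--Schmidt theorem. Smoothness and codimensions are preserved when we pull back $\mathrm{Sp}(V)$-varieties over $\mathbb V$ to $S$. We refer to this as \emph{transversality}. For instance, $Z$ comes from a homogeneous vector bundle, so it is smooth of dimension $2d$.

Let $\bar Z$ parametrize a point of $S$ and an isotropic flag $F_1\subset\dots\subset F_{m-1}$ with $xF_i\subseteq F_{i-1}$, $xF_{m-1}^\perp\subseteq F_{m-1}$ and $v\in F_{m-1}^\perp$. Then $Z$ is the divisor $\{v\in L_m\}$ in the $\PP^1$-bundle $\PP(F_{m-1}^\perp/F_{m-1})$ over $\bar Z$. Hence $\pi\colon Z\to\bar Z$ is the blow-up along the smooth locus $\{v\in F_{m-1}\}$ of codimension two. We set
\[
\D_\land=\pi^*D^b(\mathrm{Coh}\,\bar Z),\qquad \D_\lor=\ker\pi_*.
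\]
These subcategories are thick, and $\Ext^*(\D_\land,\D_\lor)=0$. By~\cite{Orl92}, the objects of $\D_\lor$ are obtained by pulling back a complex from the center to the exceptional divisor and tensoring with $L_m$. In particular, the support of an object of $\D_\land$ or of $\D_\lor$ is a union of fibers of $\pi$.

\subsection{The action of the Hecke category}

Let $\mathcal H$ be the $B$-equivariant constructible derived category of $\mathrm{GL}_m/B$, with convolution. Let $T_w$ and $C_w$ be its standard and its simple perverse sheaves. We abbreviate $T_i=T_{s_i}$ and $C_i=C_{s_i}$. For an interval $K\subseteq[1,m]$ we write $C_K$ for the simple object of the longest permutation of $K$. The $T_i$ are invertible and satisfy the braid relations. Sums of shifts of the $C_w$ form the monoidal category of Soergel bimodules over $R$.

Bezrukavnikov's equivalence~\cite[Theorem 1]{Bez16} restricts to an exact monoidal functor from $\mathcal H$ to the $\mathrm{GL}_m$-equivariant coherent complexes on the derived fiber product $\widetilde{\mathcal N}\times_{\mathfrak{gl}_m}\widetilde{\mathcal N}$, where $\widetilde{\mathcal N}$ is the Springer resolution. Consider the variety of points of $S$ with an $x$-stable Lagrangian $F_m\ni v$. By transversality, restricting $x$ to $F_m$ gives a smooth map from it to $[\mathfrak{gl}_m/\mathrm{GL}_m]$. The pullback of $\widetilde{\mathcal N}$ along this map is $Z$. Thus $\mathcal H$ acts on $\D$ by base change.

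The generators act as follows (compare~\cite{CK08}, \cite{BR12}). Let $X_i\subseteq Z$ be the divisor $\{xF_{i+1}\subseteq F_{i-1}\}$ and let $q_i$ be the $\PP^1$-fibration of $X_i$ which forgets $F_i$. Then
\begin{equation}\label{eq:Ci}
C_iA=q_i^*q_{i*}\big(A|_{X_i}\otimes L_{i+1}^{-1}\big)\otimes L_i,
\end{equation}
pushed forward to $Z$. The kernel of $T_i^{-1}$ is the structure sheaf of the union of the diagonal and $X_i\times_{q_i}X_i$. The kernel of $T_i$ is its twist by $L_i\boxtimes L_{i+1}^{-1}$.

\begin{rem}\label{rem:bc}
These three kernels are pulled back from $\mathfrak{gl}_2$. To see this, forget $F_i$ and allow $x$ to act arbitrarily on $F_{i+1}/F_{i-1}$. The resulting variety is smooth over $[\mathfrak{gl}_2/\mathrm{GL}_2]$. By base change, $C_i$ and $T_i^{\pm1}$ commute with pullbacks, proper pushforwards and twists that are defined on these enlarged varieties. For $i\leq m-2$ this applies to $\pi^*$ and $\pi_*$, so these functors preserve $\D_\land$ and $\D_\lor$.
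\end{rem}

\section{Adding a column}

In this section we relate $Z$ to the Slodowy variety of a bipartition with one column less. We then determine what happens when a strand is braided across the new column.

\subsection{The column functor}

Let $m>0$, let $\ell$ be the number of parts of $\lambda+\mu$, and put $r=m-\ell$. If $\mu$ has $\ell$ parts, we set $c=\lor$ and delete the first column of $\mu$. Otherwise we set $c=\land$ and delete the first column of $\lambda$. The result is a bipartition $(\lambda',\mu')$ of $r$. Everything attached to it is marked with a prime.

We may assume that $\dim\ker x\leq2\ell$ on $S$. Let $S'\subseteq S$ be the locus where equality holds and where, if $c=\lor$, also $v\in xV$. Over $S'$ we have the symplectic space $V'=V/\ker x$ with form $\omega(x\,\cdot,\cdot)$. Let $p\colon V\to V'$ be the projection and $p^\dagger$ its adjoint, so that $x=p^\dagger p$. We set $x'=pp^\dagger$. We define $v'$ by $v'=pv$ if $c=\land$, and by $v=p^\dagger v'$ if $c=\lor$.

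Let $j\colon Y\hookrightarrow Z$ be the locus where $x$ acts by zero on $E=F_r^\perp/F_r$ and where, if $c=\lor$, also $v\in F_r$. Put $U=F_m/F_r$.

\begin{lem}\label{lem:Y}
The variety $S'$ is a slice for $(\lambda',\mu')$. The rule $F_i=p^\dagger F_i'$, $i\leq r$, defines a map $q\colon Y\to Z'$, and $E$ is pulled back from $Z'$. If $c=\lor$, then $Y$ is the bundle $\mathrm{Fl}(E)$ of isotropic flags over $Z'$. If $c=\land$, then $Y$ is the zero scheme in $\mathrm{Fl}(E)$ of the regular section $v$ of $E/U$.
\end{lem}

\begin{proof}
The Jordan basis shows that $(v',x')$ has type $(\lambda',\mu')$ at $0$. The surjections $p\colon V\to V'$ form an $\mathrm{Sp}(V')$-torsor over the self-adjoint operators of rank $2r$, and $p\mapsto pp^\dagger$ is a submersion on them. The same is true with the vectors included. By transversality $S'$ is smooth and transverse to all orbits. Its codimension in $S$ is $\binom{2\ell}2$, plus $2\ell$ if $c=\lor$. This equals $(m+2d)-(r+2d')$, so $S'$ is a slice after shrinking.

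If $F'_r$ is an $x'$-stable Lagrangian, then $F_r=p^\dagger F_r'$ is isotropic, $F_r^\perp=p^{-1}F_r'$, and $xF_r^\perp=F_r$. Conversely, suppose that $xF_r^\perp\subseteq F_r$. Since $\dim\ker x\leq 2\ell$, we get $\dim\ker x=2\ell$, $\ker x\subseteq F_r^\perp$ and $xF_r^\perp=F_r$. So $F_r$ arises in this way from $F_r'=pF_r^\perp$. This proves the description of $Y$ on points. By transversality $Y$ is smooth, of codimension $\ell^2$ if $c=\lor$ and $\ell(\ell-1)$ if $c=\land$. Hence the description holds for schemes. If $c=\land$, then $\dim Y=\dim\mathrm{Fl}(E)-\ell$, so the section is regular.
\end{proof}

\begin{defi}
Put $\delta=1$ if $c=\lor$ and $\delta=0$ if $c=\land$. The \emph{column functor} $\Theta\colon\D'\to\D$ is
\[
\Theta A=j_*\big(q^*A\otimes L_{r+1}^{\ell-1}L_{r+2}^{\ell-2}\cdots L_{m-1}\otimes(\det U)^\delta\big).
\]
\end{defi}

\begin{lem}\label{lem:theta}
Let $A\in\D'$. The following statements hold:
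\begin{enumerate}[(a)]
\item The functor $\Theta$ commutes with $C_i$ and $T_i^{\pm1}$ for $i<r$.
\item For $r<i<m$ there is a triangle $\Theta A[1]\to C_i\Theta A\to\Theta A[-1]$.
\item We have $\Theta A\in\D_c$.
\item The complex $\RHom(\Theta A,\Theta A)$ has a finite filtration whose quotients are $\RHom(A,A)\otimes H^{2n}(\mathrm{GL}_\ell/B)[-2n]$, $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Remark~\ref{rem:bc}, since the construction of $q$ did not use that $x$ is nilpotent on $F_r$. For (b), note that $\Theta A$ is the pushforward from $X_i$ of an object $q_i^*A_1\otimes L_i$. Now use~\eqref{eq:Ci} and $\OO(-X_i)=L_i^{-1}L_{i+1}$.

If $c=\lor$, then $Y$ is a $\PP^1$-bundle over $\pi(Y)$, on whose fibers the twist has degree $-1$. So $\pi_*\Theta A=0$. If $c=\land$, then $Y$ is the preimage of a smooth subvariety of $\bar Z$ of the same codimension, to which $q$ and the twist descend. This proves (c).

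For (d), recall that $j^*j_*$ is filtered by tensor products with shifted exterior powers of the conormal bundle. The normal bundle of $Y$ is filtered by the relative cotangent bundle of $\mathrm{Fl}(E)\to\mathrm{LG}(E)$, by $\Lambda^2U$ and, if $c=\lor$, by $U$. If $c=\land$, we resolve $\OO_Y$ on $\mathrm{Fl}(E)$ by the Koszul complex $\Lambda^*U$. In both cases the relative differential forms contribute $H^*(\mathrm{GL}_\ell/B)$, and it remains to show that $\Lambda^s(\Lambda^2U)\otimes\Lambda^tU$ is acyclic on the Lagrangian Grassmannian unless $s=t=0$.

Let $S_\kappa U$ be a Schur summand of this bundle, where $\kappa$ has $n>0$ parts. The weight $\kappa$ is a sum of distinct vectors $\epsilon_i$ and $\epsilon_i+\epsilon_{i'}$ with $i\neq i'$ and $i,i'\leq n$. Hence $\kappa_1\leq n$. After adding $\rho=(\ell,\ldots,1)$, the highest weight of $S_\kappa U$ ends in the entries $n-\kappa_n,\ldots,1-\kappa_1$. These are $n$ integers of absolute value less than $n$. So the weight is singular in type C, and Bott's theorem applies.
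\end{proof}

\subsection{A Mukai flop}

Assume that $r\geq1$, and put
\[
N=F_m/F_{r-1},\qquad y=F_r/F_{r-1},\qquad H=F_{m-1}/F_{r-1},\qquad L=N/H.
\]
Let $Z^\sharp$ be defined like $Z$, but with $y$ as the only step of the flag inside $N$, so that $xN\subseteq y$ and $xy=0$. Define $Z^\flat$ in the same way with $H$ as the only step. Pulling back to the flags in $N/y$, twisting by $L_{r+1}^{\ell-1}\cdots L_{m-1}$ and pushing forward to $Z$ gives a functor $\iota^\sharp\colon D^b(\mathrm{Coh}\,Z^\sharp)\to\D$. We define $\iota^\flat$ similarly, using the flags in $H$ and the twist $L_r^{\ell-1}\cdots L_{m-2}$.

Let $\widehat X$ be the zero scheme of $x\colon H\to y$ in the bundle of hyperplanes $H\subset N$ over $Z^\sharp$. It also maps to $Z^\flat$, and it is the correspondence of a Mukai flop. Let $\Phi^-$ and $\Phi^+$ be the functors from $Z^\sharp$ to $Z^\flat$ with kernels $\OO_{\widehat X}$ and $\OO_{\widehat X}\otimes y\otimes L^{-1}$.

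\begin{lem}\label{lem:flop}
Up to a shift, $T_{m-1}^{\pm1}\cdots T_r^{\pm1}\circ\iota^\sharp\cong\iota^\flat\circ\Phi^\pm$.
\end{lem}

\begin{proof}
This is a statement in type A. By smooth base change it suffices to prove it for $\mathrm{GL}(N)$-equivariant kernels between the cotangent bundles of $\PP(N)$, $\PP(N^*)$ and the full flag variety $\mathcal B$ of a fixed space $N$. The kernel of the right-hand side is a sheaf. So we may compare the kernels on the product of the cotangent bundles instead of their derived fiber product.

To an equivariant mixed Hodge module $\mathcal K$ on a product $X\times X'$ of flag varieties we attach the kernel
\[
\mathrm{gr}\,\mathcal K\otimes\big((\omega_X\otimes\mathcal M_X^{-1})\boxtimes\mathcal M_{X'}\big).
\]
For any choice of line bundles $\mathcal M_X$ this turns convolution into composition of kernels, by Saito's strictness theorem~\cite{Sai90}; see~\cite{CDK21}. We choose $\mathcal M_{\mathcal B}=L_r^\ell\cdots L_{m-1}$, $\mathcal M_{\PP(N)}=\OO(-\ell)$ and $\mathcal M_{\PP(N^*)}=\OO(-1)$. Then the graphs of the two projections from $\mathcal B$ give $\iota^\sharp$ and $\iota^\flat$.

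Let $\Lambda$ be the union of the zero section and the conormal bundle of a smooth divisor $D$. The $*$-extension of the constant module from the complement of $D$ has associated graded $\OO(D)\otimes\OO_\Lambda$, and the $!$-extension has associated graded $\OO_\Lambda$. For the diagonal of $\PP^1\times\PP^1$ this gives $T_i^{-1}$ and $T_i$. For the incidence divisor in $\PP(N)\times\PP(N^*)$ it gives $\Phi^-$ and $\Phi^+$. Both sides of the lemma therefore come from the same module on $\PP(N)\times\mathcal B$, namely the extension from the open set $\{y\not\subseteq H\}$. The two equivariant structures could differ by a power of $\det N$. They agree because the center of $\mathrm{GL}(N)$ acts on both sides with the same weight.
\end{proof}

\subsection{Braiding a strand across a column}

\begin{prop}\label{prop:cross}
Let $r\geq1$, $c'\in\{\land,\lor\}$ and $A\in\D'_{c'}$. Put $\epsilon=1$ if $(c',c)=(\land,\lor)$, and $\epsilon=-1$ otherwise. Then $T_{m-1}^\epsilon\cdots T_r^\epsilon\,\Theta A\in\D_{c'}$.
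\end{prop}

\begin{proof}
Like $Z$, the variety $Z^\flat$ is the divisor $\{v\in L\}$ in a $\PP^1$-bundle over a variety $\bar Z^\flat$. Let $\pi^\flat\colon Z^\flat\to\bar Z^\flat$ be the projection. By base change, $\iota^\flat$ sends the image of $\pi^{\flat*}$ to $\D_\land$ and the kernel of $\pi^\flat_*$ to $\D_\lor$.

Let $Y^\sharp$ be the image of $Y$ in $Z^\sharp$. Then $\Theta A$ is $\iota^\sharp$ applied to the pushforward of $A\otimes\det(N/y)^\delta$ from $Y^\sharp$; here and below we omit pullbacks from the notation. By transversality the locus $\{xN=0\}$ has codimension $\ell$ in $Y^\sharp$. Hence $\widehat Y=Y^\sharp\times_{Z^\sharp}\widehat X$ has the expected dimension $\dim Y^\sharp$, and this fiber product is Tor-independent. By Lemma~\ref{lem:flop} we have to study the pushforward $Q$ from $\widehat Y$ to $Z^\flat$ of
\begin{equation}\label{eq:twist}
\begin{cases}
A&\text{if }c=\land,\\
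A\otimes\det H&\text{if }(c',c)=(\land,\lor),\\
A\otimes\det H\otimes L\otimes y^{-1}&\text{if }(c',c)=(\lor,\lor).
\end{cases}
\end{equation}

We describe $\widehat Y$ in a second way. On $\bar Z'$ we have the symplectic bundle $\widehat V=F_{r-1}^\perp/F_{r-1}$ of rank $2\ell+2$. The image $G=x\widehat V$ is identified with $F_{r-1}'^{\perp}/F'_{r-1}$ by $p^\dagger$. So $G$ has rank two and $x$ has kernel $G^\perp$ on $\widehat V$. The vector $v$ is a section of $\widehat V$, and of $G$ if $c=\lor$. The divisor $Z'\subseteq\PP(G)$ is given by $v\in y$ if $c=\lor$, and by $\omega(v,y)=0$ if $c=\land$.

Let $\mathbf H\to\bar Z'$ be the scheme of isotropic subspaces $H\subset\widehat V$ of dimension $\ell$ that are orthogonal to $G$ and, if $c=\land$, to $v$. It maps to $\bar Z^\flat$. Put $\widetilde G=H^\perp/H$. Then $\widehat Y$ consists of the pairs $(y,L)\in\PP(G)\times_{\mathbf H}\PP(\widetilde G)$ that satisfy two equations:
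\[
\text{(i) the map }y\to\widetilde G/L\text{ vanishes},\qquad
\text{(ii) }v\in y\text{ if }c=\lor,\quad v\in L\text{ if }c=\land.
\]
The isotropic Grassmannian of $\widehat V$ has relative dimension $\ell(\ell+5)/2$, and $\mathbf H$ is cut out in it by $(3-\delta)\ell$ equations. The expected dimension of $\widehat Y$ in this presentation is thus $2d'+\binom{\ell+1}2-(1-\delta)\ell$. This equals $\dim Y^\sharp$. So all the equations form a regular sequence along $\widehat Y$, and the Koszul complex of (i) and (ii) resolves $\OO_{\widehat Y}$.

We use the following fact. On a $\PP^1$-bundle, the Koszul complex of two equations of fiber degree one pushes forward to the Koszul complex of their determinant. Note also that a two-term Koszul complex which is the pushforward of a sheaf has no cohomology in degree $-1$. It is then the structure sheaf of a Cartier divisor.

\emph{Case 1: $c'=\land$.} Here~\eqref{eq:twist} is pulled back from $\mathbf H$. We push $\OO_{\widehat Y}$ forward along $\PP(G)$. If $c=\lor$, the determinant of (i) and (ii) is the equation $v\in L$. If $c=\land$, the Koszul complex of (i) pushes forward to $\OO$, and (ii) is the equation $v\in L$. In both cases we obtain the structure sheaf of $\mathbf H\times_{\bar Z^\flat}Z^\flat$, which is a Cartier divisor in $\PP(\widetilde G)$. So this fiber product is Tor-independent, and base change shows that $Q$ is in the image of $\pi^{\flat*}$.

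\emph{Case 2: $(c',c)=(\lor,\land)$.} We push $\OO_{\widehat Y}$ forward along $\PP(\widetilde G)$. The determinant is $\omega(v,y)$, so we obtain the structure sheaf of the Tor-independent fiber product $\mathbf H\times_{\bar Z'}Z'$. The pushforward of $A$ to $\mathbf H$ is therefore the pullback of $\pi'_*A=0$. Hence $\pi^\flat_*Q=0$.

\emph{Case 3: $(c',c)=(\lor,\lor)$.} Equation (ii) defines $Z'$ in $\PP(G)$. Since $A\in\D'_\lor$, its pushforward to $\PP(G)$ has the form $A_0\otimes y$ with $A_0$ on $\bar Z'$. So the pushforward of~\eqref{eq:twist} to $\PP(G)\times_{\mathbf H}\PP(\widetilde G)$ is
\[
A_0\otimes\det H\otimes\big[\,y\otimes L^2\to L\,\big].
\]
The first term is acyclic along $\PP(G)$ and the second along $\PP(\widetilde G)$. Again $\pi^\flat_*Q=0$.
\end{proof}

The next statement says that a column cannot be lengthened by a strand of its own type.

\begin{cor}\label{cor:vanish}
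If $r\geq1$ and $A\in\D'_c$, then $C_{[r,m]}\Theta A=0$.
\end{cor}

\begin{proof}
The object $C_{[r,m]}$ lies in the triangulated hull of the objects $T_i^{-1}\cdots T_r^{-1}T_u$, where $r-1\leq i\leq m-1$ and $u$ permutes $[r+1,m]$. By Lemma~\ref{lem:theta}(b), $T_u\Theta A$ lies in the triangulated hull of $\Theta A$. Lemma~\ref{lem:theta}(c), Remark~\ref{rem:bc} and Proposition~\ref{prop:cross} now show that $Q=C_{[r,m]}\Theta A$ lies in $\D_c$. So its support is a union of fibers of $\pi$. For $r\leq i<m$ we have $C_iQ\cong Q[1]\oplus Q[-1]$. So the support also lies in $X_i$ and is a union of fibers of $q_i$.

Suppose that the support contains a flag, and fix its point of $S$ and $F_1,\ldots,F_{r-1}$. Within the support we can vary the flag in $N$ arbitrarily, so $xN=0$. We can also replace $N$ by any Lagrangian of $\widehat V$ that meets it in a hyperplane containing $v$. Such moves connect all Lagrangians of $\widehat V$ that contain $v$, and these span $v^\perp$. Thus $x$ has rank at most one on $\widehat V$, and hence rank zero. This gives $\dim\ker x\geq2\ell+2$ on $V$, a contradiction.
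\end{proof}

\section{A generating object}\label{sec:P}

In this section we iterate the column functor and collect the properties of the resulting object (see Proposition~\ref{prop:P}).

The Slodowy variety of the empty bipartition is a point. Starting from its structure sheaf and applying the column functors, we obtain an object $\Omega\in\D$ supported on $\Fl^{(\lambda,\mu)}$. The construction divides $[1,m]$ into intervals of weakly increasing size, one for each column. Let $\alpha\in\{\land,\lor\}^m$ be the word with $\land$ on the columns of $\lambda$ and $\lor$ on the columns of $\mu$. Put $a=|\lambda|$ and $\varepsilon=\land^a\lor^{m-a}$. The letter $\sigma$ always denotes a shortest representative of a coset in $S_m/W_I$. We write $\alpha=\sigma_0\varepsilon$ and set
\[
P=T_{\sigma_0}^{-1}\Omega.
\]

\begin{prop}\label{prop:P}
The following statements hold:
\begin{enumerate}[(a)]
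\item The algebra $\Ext^*(P,P)$ has dimension $|W_J|$, lies in even nonnegative degrees, and is $\C$ in degree zero.
\item We have $C_iP\cong P[1]\oplus P[-1]$ for all $s_i\in W_J$.
\item Let $K$ be a block of $W_J$ which is neither the first block of $\lambda$ nor the first block of $\mu$, and let $K^+=K\cup\{\min K-1\}$. Then $C_{K^+}P=0$.
\item For $u\in W_I$ we have $T_\sigma T_uP\in\D_c$, where $c$ is the last letter of $\sigma\varepsilon$.
\item We have $\Ext^*(T_wP,P)=0$ for all $w\notin W_I$.
\end{enumerate}
\end{prop}

For the proof we let braids act on words, with $T_i^{\pm1}$ exchanging the letters $i$ and $i+1$. We call a braid \emph{layered} if every exchange $\land\lor\to\lor\land$ is made by some $T_i$ and every exchange $\lor\land\to\land\lor$ by some $T_i^{-1}$. This means that the $\land$-strands always pass in front of the $\lor$-strands. Pulling the two layers apart shows that a layered braid from $\sigma\varepsilon$ to $\sigma'\varepsilon$ equals
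\begin{equation}\label{eq:layer}
T_{\sigma'}\,g\,T_\sigma^{-1},
\end{equation}
where $g$ is the element of the braid group of $W_I$ formed by the two layers separately.

\begin{lem}\label{lem:type}
For every $i\in[1,m]$ there is a layered braid $\beta_i=T_{m-1}^{\pm1}\cdots T_i^{\pm1}$ starting at $\alpha$, with independent signs, such that $\beta_i\Omega\in\D_{\alpha_i}$.
\end{lem}

\begin{proof}
Write $\Omega=\Theta\Omega'$. If $i>r$, use Lemma~\ref{lem:theta}(b) and (c). If $i\leq r$, then $\beta_i'\Omega'\in\D'_{\alpha_i}$ by induction, and $\beta'_i$ commutes with $\Theta$. Now apply Proposition~\ref{prop:cross}.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{prop:P})]
Part (a) follows from Lemma~\ref{lem:theta}(d) by induction, since all terms lie in even degrees.

Suppose that $K$ is an interval inside $[1,a]$ or $[a+1,m]$ and that $\sigma K$ is again an interval. Then
\begin{equation}\label{eq:conj}
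T_\sigma C_K\cong C_{\sigma K}T_\sigma,
\end{equation}
because both sides are the extension by zero of the constant perverse sheaf on the same double coset. If $i$ and $i+1$ lie in one column of $\alpha$, Lemma~\ref{lem:theta}(a) and (b) give a triangle $\Omega[1]\to C_i\Omega\to\Omega[-1]$. It splits by (a), and (b) follows from~\eqref{eq:conj}.

For (c), consider the stage of the construction at which the column $\sigma_0K$ is added. Let $\beta$ be the braid of Lemma~\ref{lem:type}, for the previous stage, which moves the last earlier strand of the same type next to this column. Let $K'$ be the interval formed by that strand and the column. By Corollary~\ref{cor:vanish}, $C_{K'}\beta$ kills the object of this stage. The class of $C_{K'}$ is a $\mathbb Z$-linear combination of shifted products of the $C_i$. By Lemma~\ref{lem:theta}(a) and the Krull--Schmidt theorem, the vanishing therefore persists under the later column functors. So $C_{K'}\beta\Omega=0$. The braid $\beta$ has no crossings within a layer. Hence $\beta\Omega=T_\sigma P$ by~\eqref{eq:layer}, where $\sigma K^+=K'$. Now use~\eqref{eq:conj}.

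For (d), note that $\sigma$ is a reduced product of an element of $S_{m-1}$ with $\tau$, where $\tau=1$ if $c=\lor$ and $\tau=s_{m-1}\cdots s_a$ if $c=\land$. By Remark~\ref{rem:bc} we may assume that $\sigma=\tau$. Let $n=m$ if $c=\lor$ and $n=a$ if $c=\land$, and let $W'\subseteq W_I$ be the stabilizer of $n$. By Lemma~\ref{lem:type} and~\eqref{eq:layer}, for every position $i$ with $\varepsilon_i=c$ there is a braid $g_i=T_{n-1}^{\pm1}\cdots T_i^{\pm1}$ with $T_\tau g_iP\in\D_c$. The permutations $s_{n-1}\cdots s_i$ represent the cosets $W'\backslash W_I$. By induction on length, each $T_u$ with $u\in W_I$ lies in the triangulated hull of the $T_{u'}g_i$ with $u'\in W'$. Finally, $T_\tau T_{u'}T_\tau^{-1}$ is a braid on the first $m-1$ strands, so it preserves $\D_c$. This proves (d).

For (e), write $w=\sigma u$ with $\sigma\neq1$. The last $\land$ of $\sigma\varepsilon$ is at a position $i>a$. Put $u'=s_{m-1}\cdots s_i\in W_I$. Then $T_{u'}T_\sigma=T_{\sigma'}$, where $\sigma'\varepsilon$ ends in $\land$. By (d) we have $T_{u'}T_wP\in\D_\land$ and $T_{u'}P\in\D_\lor$. Since $T_{u'}$ is an equivalence, the claim follows.
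\end{proof}

\section{The Ext algebra and an action of the Weyl group}

In this section we deduce Theorems~\ref{A} and~\ref{B} from Proposition~\ref{prop:P}.

\subsection{Singular Soergel bimodules}

Let $R^J\subseteq R$ be the $W_J$-invariants. Let $\mathcal S$ be the category of singular Soergel $(R,R^J)$-bimodules~\cite{Wil11}, with morphisms of all degrees. It is equivalent to the category of $B$-equivariant semisimple complexes on the partial flag variety of type $J$. Its objects are the summands of the restrictions of Soergel bimodules. Its indecomposable objects $M_w$ are indexed by the longest representatives of $S_m/W_J$. We normalize them so that $M_{w_J}=R$ and $M_w\otimes_{R^J}R\cong C_w$, up to a shift independent of $w$.

Let $\overline{\mathcal S}$ be the quotient of $\mathcal S$ by the right action of the augmentation ideal $R^J_+$ and by the objects $M_w$ with $w$ not standard. By the induction theorem for cells~\cite{Gec03}, the sums of shifts of these $M_w$ are stable under Soergel bimodules. So $\overline{\mathcal S}$ is again a module category. By flat base change and Soergel's comparison of bimodules with modules~\cite{Soe92}, we have
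\[
\Hom(M_w,M_{w'})\otimes_{R^J}\C\cong\Hom_R(D_w,D_{w'}).
\]
Thus $A^{(\lambda,\mu)}$ is the endomorphism algebra of $\bigoplus_wM_w$ in $\overline{\mathcal S}$. Theorem~\ref{A} follows from the next theorem, with $P_w=\Psi(M_w)$.

\begin{thm}\label{thm:main}
There is a functor $\Psi\colon\overline{\mathcal S}\to\D$ with $\Psi(R)=P$ which commutes with the action of Soergel bimodules and induces isomorphisms $\Hom_{\overline{\mathcal S}}(M,M')\cong\Ext^*(\Psi M,\Psi M')$.
\end{thm}

We first construct the functor on $\mathcal S$.

\begin{lem}\label{lem:psi}
There is a graded additive functor $\Psi\colon\mathcal S\to\D$ with $\Psi(R)=P$ which commutes with the action of Soergel bimodules. It induces an isomorphism $R/R^J_+R\cong\Ext^*(P,P)$.
\end{lem}

\begin{proof}
Let $C=R\otimes_{R^J}R$, which is a shift of $C_{w_J}$. By Proposition~\ref{prop:P}(b), $CP$ is a direct sum of $|W_J|$ shifts of $P$. Applying the Demazure operator $R\to R^J$ to the middle factor makes $C$ an algebra in the category of bimodules. In the same way $\widetilde M=M\otimes_{R^J}R$ is a right $C$-module, naturally in $M\in\mathcal S$. Hence $\mathcal E=\Ext^*(P,CP)$, suitably shifted, is a finite-dimensional graded algebra. An element $\varphi\in\mathcal E$ acts on $\widetilde MP$ by
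\[
\widetilde MP\xrightarrow{\ \widetilde M\varphi\ }\widetilde MCP\longrightarrow\widetilde MP.
\]
This action commutes with morphisms in $\mathcal S$ and with tensoring $M$ on the left. The bimodule $C$ is self-dual up to a shift, and $C\otimes_RC=R\otimes_{R^J}R\otimes_{R^J}R$. So adjunction shows that the action map
\[
R\otimes_{R^J}\mathcal E\longrightarrow\Ext^*(CP,CP)
\]
is an isomorphism of algebras.

Choose a primitive idempotent $\eta\in\mathcal E$ of degree zero. The summand $\eta(CP)$ has the local Ext algebra $R\otimes_{R^J}\eta\mathcal E\eta$. It is therefore indecomposable, and so it is isomorphic to some $P[n]$. Since $R$ is free of rank $|W_J|$ over $R^J$, Proposition~\ref{prop:P}(a) forces $\eta\mathcal E\eta=\C$. The functor $\Psi(M)=\eta(\widetilde MP)[-n]$ has the required properties.
\end{proof}

Let $\mathcal S_I\subseteq\mathcal S$ consist of the sums of shifts of the $M_u$ with $u\in W_I$. We specialize split Grothendieck groups by letting the shift act as $-1$ and extending scalars to $\C$. Then $s_i=[T_i]$ makes the Grothendieck group of $\mathcal S_I$ the $W_I$-module induced from the sign representation of $W_J$. We write $S^\lambda$ for the Specht module.

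\begin{lem}\label{lem:cell}
The functor $\Psi$ factors through $\overline{\mathcal S}$. The left cell module of $w_J$ in $W_I$ is $S^\lambda\otimes S^\mu$.
\end{lem}

\begin{proof}
The ideal $R^J_+$ acts by zero on $\Psi(R)$, and hence on every $\Psi(M)$. The classes of the $M_u\in\mathcal S_I$ with $\Psi(M_u)=0$ span a proper submodule. By Proposition~\ref{prop:P}(c), it contains the antisymmetrization of $[R]$ over each of the sets $K^+$. These are the Garnir relations for a column and one box of the adjacent shorter column. In characteristic zero they present $S^\lambda\otimes S^\mu$, see~\cite[\S7.4]{Ful97}. So the quotient by our submodule is this irreducible module.

Every $[M_u]$ with $u$ in the left cell of $w_J$ generates the whole based module, so none of these $M_u$ is killed by $\Psi$. The cell module is thus a nonzero quotient of $S^\lambda\otimes S^\mu$, and the two are equal. This shows that $\Psi(M_u)=0$ for all nonstandard $u\in W_I$. An arbitrary nonstandard $M_{\sigma u}$ is a summand of $C_\sigma M_u$ for such a $u$.
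\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
Every $M'$ is a summand of the product of a Soergel bimodule with $R$. Soergel bimodules have duals and commute with $\Psi$, so we may assume that $M'=R$.

View $M$ as a complex on the partial flag variety. Let $M\to M_I$ be its restriction to the closed union of the Schubert cells indexed by $W_I$. This restriction is a hyperbolic localization, so $M_I$ is semisimple by~\cite{Bra03} and lies in $\mathcal S_I$. Every morphism $M\to R$ factors through $M_I$. The cone of $\widetilde M\to\widetilde M_I$ is an iterated extension of shifts of objects $T_w$ with $w\notin W_I$. By Proposition~\ref{prop:P}(e), the map
\[
\Ext^*(\Psi M_I,P)\longrightarrow\Ext^*(\Psi M,P)
\]
is bijective. The corresponding map in $\overline{\mathcal S}$ is surjective. So the claim for $M_I$ implies the claim for $M$, and we may assume that $M\in\mathcal S_I$.

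The object $R$ is a summand of $C\otimes_RR$ in $\mathcal S$. By adjunction we may therefore replace $M$ by $C\otimes_RM$. The class of each indecomposable summand $M_u$ of this object transforms under $W_J$ by the sign character. That character occurs exactly once in the cell module $S^\lambda\otimes S^\mu$. Hence either $u=w_J$ or $u$ is not standard. In the first case the claim follows from Lemma~\ref{lem:psi}. In the second case both sides vanish by Lemma~\ref{lem:cell}.
\end{proof}

\begin{ex}
Let $(\lambda,\mu)=((1,1),(1))$. Then $W_I=W_J=\langle s_1\rangle$, and the standard permutations are $s_1$, $s_2s_1$ and $s_1s_2s_1$. The spaces $\Ext^*(P_w,P_{w'})$ have the dimensions
\[
\begin{pmatrix}2&2&2\\2&4&4\\2&4&6\end{pmatrix}.
\]
The fiber has three components of dimension three. The object $P=P_{s_1}$ is the line bundle $L_1L_3$ on the component $\{v\in F_2\}$. The object $P_{s_2s_1}=C_2P$ is supported on the union of the other two. The object $P_{s_1s_2s_1}$ is a line bundle, placed in degree $-1$, on the component $\{xF_3=0\}\cong\mathrm{GL}_3/B$.
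\end{ex}

\subsection{Weyl group action}\label{sub:weyl}

We take the transpositions $s_1,\ldots,s_{m-1}$ and the sign change $s_m$ of the last coordinate as generators of the Weyl group of type $C_m$. The representation $V_{(\lambda,\mu)}$ is the induced $S_m$-module
\begin{equation}\label{eq:V}
\bigoplus_\sigma\sigma(S^\lambda\otimes S^\mu),
\end{equation}
where $s_m$ acts on the summand of $\sigma$ by $1$ if $\sigma\varepsilon$ ends in $\land$, and by $-1$ if it ends in $\lor$.

\begin{proof}[Proof (Theorem~\ref{B})]
The algebra $A^{(\lambda,\mu)}$ is nonnegatively graded, and its degree zero part is spanned by the idempotents. So the $P_w$ are the simple objects in the heart of a bounded t-structure on $\mathcal T$. In particular $\mathcal T$ is thick, and the $[P_w]$ form a basis of $K_0(\mathcal T)$. The category $\mathcal T$ is stable under $\mathcal H$, and it is generated as a thick subcategory by the $T_wP$. By Lemma~\ref{lem:cell} and~\cite{Gec03}, the operators $s_i=[T_i]$ identify $K_0(\mathcal T)\otimes\C$ with~\eqref{eq:V}. The summand of $\sigma$ is spanned by the classes $[T_\sigma T_uP]$, $u\in W_I$.

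The functor $\pi^*\pi_*$ is the identity on $\D_\land$ and zero on $\D_\lor$. By Proposition~\ref{prop:P}(d) it preserves $\mathcal T$, and $s_m=2[\pi^*\pi_*]-1$ acts as required.

The cycle of an object of $\mathcal T$ is the alternating sum of the $d$-dimensional cycles of its cohomology sheaves. Since $\dim Z=2d$, the Riemann--Roch theorem shows that the Euler form $\chi$ on $K_0(\mathcal T)$ is $(-1)^d$ times the intersection form of the cycles. In particular it is symmetric. It is invariant under the equivalences $T_i$. It is invariant under $s_m$ because the two eigenspaces are orthogonal. Since $\chi(P,P)=|W_J|\neq0$ and the representation is irreducible, $\chi$ is nondegenerate. Hence the cycles of the $P_w$ are linearly independent. Their number is the number of irreducible components.
\end{proof}

\section{One-row bipartitions}\label{sec:onerow}

We finish by making the objects explicit for $(\lambda,\mu)=((k),(m-k))$. Here $W_J$ is trivial, and the standard permutations are the shortest coset representatives $\sigma$.

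By~\cite[\S3]{SaW22}, the components $K_\ba$ of the fiber correspond to the words $\ba=\sigma\varepsilon$. In the associated one-boundary cup diagram, the letters $\lor$ mark the half-cups and the left endpoints of the cups. The component $K_\ba$ is a tower of $\PP^1$-bundles. If $\ba_i=\land$, then $F_i$ is determined by the previous spaces. If $\ba_i=\lor$, then $F_i/F_{i-1}$ is an arbitrary line in $x^{-1}F_{i-1}/F_{i-1}$. The Picard group of $K_\ba$ is torsion-free, so its canonical bundle has at most one square root.

\begin{proof}[Proof (Theorem~\ref{C})]
All columns have length one, and $\alpha=\varepsilon$. The first $k$ column functors produce the structure sheaf of a point. Each later one pulls back to a $\PP^1$-bundle and twists by $L_i$, a square root of the relative canonical bundle. Thus $P=\omega_{K_\varepsilon}^{1/2}$.

Suppose that $\ba$ has the letters $\land\lor$ at the positions $i,i+1$, and put $\bb=s_i\ba$. We claim that $C_i\,\omega_{K_\ba}^{1/2}\cong\omega_{K_\bb}^{1/2}$. The scheme $D=K_\ba\cap X_i$ is the preimage of the section $F_{i+1}=x^{-1}F_{i-1}$ of step $i+1$ of the tower. So it is a smooth divisor in $K_\ba$. Since $F_i$ is determined by the previous spaces, $q_i$ embeds $D$. By~\eqref{eq:Ci}, $C_i\,\omega^{1/2}_{K_\ba}$ is a line bundle on the $\PP^1$-bundle $q_i^{-1}q_i(D)$. This variety is irreducible of dimension $m-k$, so it is a component. Its free steps are those of $\ba$ with $i+1$ replaced by $i$, so it is $K_\bb$. Put $\mathcal N=\det(F_{i+1}/F_{i-1})$. By adjunction,
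\[
\big(\omega_{K_\ba}^{1/2}\otimes L_{i+1}^{-1}\big)^2\big|_D=\omega_D\otimes\mathcal N^{-1},\qquad L_i^2=\omega_{q_i}\otimes\mathcal N.
\]
This proves the claim.

Applying the claim along a reduced expression of $\sigma$ gives $C_{i_1}\cdots C_{i_n}P\cong\omega^{1/2}_{K_{\sigma\varepsilon}}$. This object is indecomposable and has $P_\sigma$ as a summand, so it equals $P_\sigma$.

By~\cite{Soe90}, the algebra $\bigoplus\Hom_R(D_w,D_{w'})$ is the basic algebra of the principal block of category $\OO$ for $\mathfrak{gl}_m$. Its quotient $A^{((k),(m-k))}$ by the idempotents of the non-shortest coset representatives is the basic algebra of the parabolic subcategory. This is the extended Khovanov arc algebra by~\cite{Str09} and~\cite{BS11b}. The gradings agree because both are Koszul, see~\cite{BGS96}. Theorem~\ref{A} completes the proof.
\end{proof}

\begin{ex}\label{ex:two}
For $((1),(1))$ the variety $Z$ is a surface. The fiber consists of a $(-2)$-curve, labeled by a cup, and a $(-1)$-curve, labeled by a ray and a half-cup. They meet in one point, and both half-densities are $\OO(-1)$. The first is spherical and the second is exceptional. Their Ext algebra is the five-dimensional algebra of the principal block of category $\OO$ for $\mathfrak{sl}_2$. In contrast, $\bigoplus H^*(K_\ba\cap K_\bb)$ has dimension six. The difference comes from the $(-1)$-curve, which cannot occur in a symplectic surface and which makes the algebra quasi-hereditary.
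\end{ex}

\end{document}
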